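# Cutoffs Are Optimal in Fair Selection with Strategic Candidates

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the qualities of candidates are fixed, the best selection under demographic parity uses one cutoff per group. When candidates choose their effort, the selection rule also shapes the qualities, and the usual argument breaks down. Emelianov, Gast and Loiseau showed that even the Bayesian decision-maker can then be suboptimal, which leaves open what the optimal policy is.

We solve this design problem for candidates who have a private talent, make a hidden effort and receive a noisy score. The decision-maker may offer each group any menu of randomized monotone rules and charge an application fee. We prove that one cutoff and one fee per group are exactly optimal whenever a seat is worth at least the group's modal talent. This holds for every reward, every log-concave distribution of talent and of measurement noise, and a class of costs that includes $m^d$ for $1<d\le 2$. It fails for every $d>2$, and the condition on the value of a seat cannot be dropped. As a consequence, we obtain the optimal policy under constraints on selection rates and a tight bound on the price of demographic parity. In the Gaussian model with quadratic cost, we show that a plain quota without a fee is optimal up to an error that is exponentially small in the reward.

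## 1 Introduction

A college or an employer has a limited number of seats and fills them on the basis of imperfect scores. To prevent discrimination, it may be required to select from different demographic groups at equal or similar rates. If qualities are exogenous, the best way to meet such a requirement is to select the candidates whose expected quality exceeds a group-dependent cutoff [5, 15]. This fact provides the benchmark against which the cost of fairness is measured.

Candidates, however, prepare for the procedure that they face. Emelianov, Gast and Loiseau [8] model this as a contest in which effort is costly and raises quality. They compare a Bayesian decision-maker with one bound by demographic parity, and find that the constrained one sometimes obtains the better cohort. Selecting the highest expected qualities is therefore no longer optimal, and the benchmark is lost.

There are good reasons to doubt cutoffs in this setting. Candidates far below a cutoff give up, and candidates far above it have little reason to work. Lotteries, graded acceptance probabilities or a choice between several tracks could motivate both. We therefore ask: *what is the best fair selection policy when candidates are strategic, and how much does fairness cost relative to the true optimum?*

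**Selection as a design problem.** We extend the model of [8] by giving each candidate a private talent and by allowing non-Gaussian noise and non-quadratic costs. The decision-maker sees only the group and a noisy score. For each group, it announces a menu of rules, each of which maps the score monotonically to a probability of selection. It may also charge an application fee. The problem combines adverse selection with moral hazard. Moreover, a candidate's payoff is not concave in the effort, so best responses can jump.

**Overview of the results.**

- **Cutoffs are exactly optimal** (Theorem 1). Suppose that a seat has a value $\lambda$ at least equal to the modal talent. Then one cutoff and one fee do at least as well as any menu of randomized rules. No restriction is placed on the size of the reward or of the noise.
- **Optimal fair policies are made of cutoffs** (Theorem 2). To meet a prescribed selection rate, it suffices to randomize between two cutoff procedures before effort is chosen. This holds up to the rate at which a further seat adds no more than the modal talent, and that rate tends to $1$ as the reward grows. In the model of [8], it holds at every rate. A tight bound on the price of demographic parity follows (Corollary 1).
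- **Plain quotas are optimal up to an exponentially small error** (Theorem 3). Take a reward $S$, a cost $Cm^2/2$ and Gaussian noise of total variance $\sigma^2$. For large rewards, selecting the top scorers of a group, without fee or lottery, loses at most $O(e^{-S/(2C\sigma^2)})$.
- **The main hypotheses are needed** (Theorem 4). For every cost $m^d$ with $d>2$, randomization can beat all cutoffs. If a seat is worth less than the modal talent, a test-optional menu can beat them.

**Implications.** The search for an optimal policy reduces to a maximization over one real number per group. When stakes are high, the demographic parity mechanism of [8] is essentially the best way to achieve parity. Its occasional advantage over the Bayesian decision-maker comes from the inefficiency of that baseline. Relative to the true optimum, parity costs a vanishing fraction of quality if groups differ only in noise, and a constant fraction if they differ in cost.

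*Outline.* Section 2 reviews related work and Section 3 gives the model. Section 4 establishes the optimality of cutoffs, and Section 5 applies it to fairness constraints. Section 6 gives counterexamples and Section 7 concludes. Omitted proofs are in Appendix A.

## 2 Related work

**Fair selection.** For non-strategic candidates, the optimality of group-dependent thresholds is a consequence of the Neyman–Pearson lemma [5, 15]. Emelianov et al. [7] study quotas when the noise depends on the group. The strategic model of [8] has identical candidates within each group and compares two given decision-makers. We optimize over policies and allow private heterogeneity.

**Optimal selection without noise.** The closest result is due to Augias and Perez-Richet [1]. They prove that pass-fail rules are optimal when candidates invest in a characteristic that is then observed exactly. Their main result concerns quadratic costs and a density of types that decreases over the relevant range. Our candidates face noise, so the decision-maker cannot choose the selection probability freely as a function of their achievement. We also allow other costs, and densities that rise and then fall. On the other hand, we require log-concavity, so our theorem does not contain theirs. Randomization is known to be useful when effort is mere manipulation [3], when budgets are also private [2], and when the welfare of candidates matters [12].

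**Contracts and contests with noise.** For a single known type and a bounded reward, the likelihood-ratio argument for threshold contracts is classical [11]. Drugov, Ryvkin and Zhang [6] study tournaments with a minimum standard. Valvassori Bolgè [14] finds the noisy large contest that maximizes the total effort of identical agents, and it may involve a lottery. Our objective counts only the selected candidates. Penn and Patty [13] combine private costs with a hidden binary action and find that optimal classifiers can reward low signals. To our knowledge, no earlier work establishes the optimality of cutoffs for selection with private talent, continuous productive effort and noise together.

**Borrowed ideas.** Combining a test with an application fee to induce self-selection is due to Guasch and Weiss [9]. Lemma 1(ii) is a standard form of the Neyman–Pearson lemma, familiar from randomized smoothing [4]. The last step in the proof of Theorem 1 is a version of the pooling argument of screening theory [10].

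## 3 The model

### 3.1 Candidates and decision-maker

**Candidates.** A unit mass of candidates is divided into finitely many observable groups $G$, with proportions $p_G$. All distributions and costs may depend on the group. We omit the index $G$ when we consider one group.

A candidate knows their talent $A$ and chooses an effort $m\ge0$ at cost $c(m)$. Their quality and score are
$$W=A+m+\eta\xi,\qquad \hat W=W+\varepsilon .$$
A selected candidate receives a reward $S>0$. We assume the following.

- **(A1)** $A$ has a log-concave density $f$ with a mode $\mu$, or $A$ is a constant $\mu$.
- **(A2)** $\eta>0$, $\xi$ is standard normal, and $\varepsilon$ has a log-concave density or is constant. The variables $A,\xi,\varepsilon$ are independent.
- **(A3)** $c$ is strictly convex and $C^1$, $c(0)=c'(0)=0$, and $c'(m)/m$ is nonincreasing.

**Decision-maker.** A *rule* is a nondecreasing function $x:\mathbb R\to[0,1]$ that gives the probability of selection at each score. Monotonicity is natural because a candidate can always underperform on a test.

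A *procedure* consists of a nonempty menu of rules and a nonnegative fee. Each candidate either stays out, with payoff $0$, or pays the fee and chooses a rule and an effort. We require that best responses exist, as they do for every finite menu. The fee may be a cost in time, and it does not enter the decision-maker's objective. Lotteries above a bar, artificially noisy scores and test-optional admissions are all procedures.

A *policy* assigns each candidate to one of finitely many procedures by a lottery, whose result is announced before the candidate acts.

A *cutoff procedure* offers the single rule $\mathbf 1\{\hat W\ge t\}$, with some fee. We allow the limiting values $t=\pm\infty$. Indifferent candidates act as the decision-maker wishes. For a finite cutoff and a talent with a density, this concerns a null set of candidates.

**The model of [8].** Take $A=0$, $c(m)=Cm^2/2$ and $\varepsilon$ Gaussian. This gives the variant of [8] with unobservable effort. In their main variant, candidates are ranked by the posterior mean $\tilde W\sim\mathcal N(m,\tilde\sigma^2)$. For rules based on $\tilde W$, we have $\mathrm E[Wx(\tilde W)]=\mathrm E[\tilde Wx(\tilde W)]$, so that variant is our model with $\eta=\tilde\sigma$ and $\varepsilon=0$.

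### 3.2 The design problem

In a given group, a policy produces a selection rate $N=\Pr(\text{selected})$ and a total quality $Q=\mathrm E[W\mathbf 1\{\text{selected}\}]$. Define
$$V(\alpha)=\sup\{Q:\ \text{policies with } N=\alpha\}.$$
This function is concave, since policies can be mixed. The decision-maker maximizes $\sum_G p_GV_G(\alpha_G)$ subject to the capacity constraint $\sum_Gp_G\alpha_G=\alpha$ and to any fairness constraint on the rates $\alpha_G$. Demographic parity requires $\alpha_G=\alpha$ for all $G$.

We first study the *surplus* $Q-\lambda N$, where $\lambda$ is the value of a seat. This value may be an outside option or the multiplier of a constraint.

### 3.3 Notation

We divide payoffs by $S$, so the reward is $1$ and $c$ stands for $c/S$. Statements that mention $S$ are in the original units. No candidate makes an effort above $\bar m=c^{-1}(1)$. We write $s_+=\max(s,0)$, and $\phi,\Phi$ for the standard normal density and distribution function.

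| Symbol | Meaning |
|---|---|
| $X(y)=\mathrm E\,x(y+\eta\xi+\varepsilon)$ | selection probability under rule $x$ when talent plus effort is $y$ |
| $\Gamma(z)=\Pr(z+\eta\xi+\varepsilon\ge0)$ | the same probability under the cutoff $0$ |
| $h=\Gamma'/\Gamma$ | logarithmic derivative of $\Gamma$ |
| $U(a)=\max_{x,m}\{X(a+m)-c(m)\}$ | *rent* of talent $a$ under a menu, before the fee |

## 4 Optimality of cutoffs

### 4.1 Properties of the best response

We begin with three facts about the noise.

**Lemma 1 (Noise).** *For every rule, $X$ is smooth and $0\le X'\le1/\eta$. Moreover:*

1. *If talent plus effort equals $y$, then $\mathrm E[Wx(\hat W)]=yX(y)+\eta^2X'(y)$.*
2. *Unless $X\equiv0$ or $X\equiv1$, we have $0<X<1$ and $X'\le\Gamma'(\Gamma^{-1}(X))$.*
3. *$-1/\eta^2\le h'\le0$.*

We refer to these parts as (i)–(iii). By (i), an applicant with talent $a$ who chooses $(x,m)$ contributes the surplus
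$$R(a)=(a+m-\lambda)X(a+m)+\eta^2X'(a+m).$$

Under a cutoff $t$, behavior depends only on $r=a-t$. Let
$$v(r)=\max_{m\ge0}\{\Gamma(r+m)-c(m)\},$$
and let $M(r)$ be the largest maximizer. Define
$$z(r)=r+M(r),\quad P(r)=\Gamma(z(r)),\quad k(r)=M(r)+\eta^2h(z(r)),\quad g(r)=r+k(r).$$
The candidate passes with probability $P(r)$. Conditional on passing, their expected quality is $a+k(r)=t+g(r)$.

**Lemma 2 (Best responses).**

1. *Under any menu, $U$ is nondecreasing and Lipschitz. Every best response satisfies $c'(m)=X'(a+m)$, and $U'(a)=c'(m)$ wherever $U$ is differentiable.*
2. *Under a cutoff, if $r_1<r_2$ have best responses $m_1,m_2$, then $r_1+m_1\le r_2+m_2$. The functions $z,P,g$ are nondecreasing, and the best response is unique except for countably many $r$.*
3. *$v$ is an increasing bijection from $\mathbb R$ onto $(0,1)$ with a locally Lipschitz inverse.*

Since $g$ is nondecreasing, the talents that contribute a positive surplus under a cutoff form an upper half-line. Since $v$ is increasing, a suitable fee makes exactly these talents apply. The best surplus with cutoff $t$ is therefore
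$$J_\lambda(t)=\mathrm E\big[P(A-t)\,(A+k(A-t)-\lambda)_+\big],\tag{1}$$
with the limiting values $J_\lambda(+\infty)=0$ and $J_\lambda(-\infty)=\mathrm E(A-\lambda)_+$.

### 4.2 Comparing procedures at equal rent

The key step compares a menu, for each talent separately, with the cutoff that leaves this talent the same rent.

**Lemma 3 (Equal-rent comparison).** *Let $(x,m)$ be a best response of talent $a$ to a menu, with $U(a)\in(0,1)$. Put $r=v^{-1}(U(a))$ and $\tau=c'(m)/c'(M(r))$. Then $\tau\in[0,1]$ and, for every $\lambda$,*
$$R(a)_+\le P(r)\big[\tau\,(a+k(r)-\lambda)_++(1-\tau)(a-\lambda)_+\big].\tag{2}$$

This lemma is not sufficient by itself, because each talent is compared with a different cutoff. What makes it useful is that the weight $\tau$ is also the derivative of $r$ with respect to $a$.

### 4.3 The optimal procedure

**Theorem 1 (Optimality of cutoffs).** *Assume (A1)–(A3) and let $\lambda\ge\mu$. For every procedure, there is a cutoff procedure with at least the same surplus. Hence, for every reward,*
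$$\sup_{\text{policies}}(Q-\lambda N)=\sup_tJ_\lambda(t).$$
*If the talent is constant, this holds for all $\lambda\in\mathbb R$.*

*Proof sketch.* We integrate (2) and change variables from talent to $r$. Since $\tau\le1$, the comparison cutoff $a-r$ is nondecreasing in $r$. Above $\lambda$ the density decreases, so holding this cutoff constant there can only raise the bound. Finally, log-concavity implies that the decision-maker would prefer a cutoff that *decreases* with $r$. The best nondecreasing choice is then a constant. The full proof is in Appendix A.4. ∎

The condition $\lambda\ge\mu$ says that the selection is competitive. The decision-maker gains nothing by giving a seat to a candidate of modal talent who makes no effort.

## 5 Optimal selection under fairness constraints

### 5.1 Prescribed selection rates

**Theorem 2 (Optimal policy at a given rate).** *Assume (A1)–(A3). The function $V(\alpha)-\mu\alpha$ has a maximizer $\bar\alpha\in(0,1]$ with the following properties.*

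1. *For every $\alpha\le\bar\alpha$, the value $V(\alpha)$ is attained by a lottery between at most two cutoff procedures. If the talent is constant, this holds for every $\alpha\in[0,1]$.*
2. *As $S\to\infty$, we have $\bar\alpha\to1$, and $V(\alpha)/\bar m\to\alpha$ for every $\alpha<1$.*

Applying the theorem group by group solves the design problem for any constraint that keeps $\alpha_G\le\bar\alpha_G$. If the constraints are caps and an empty seat is worth at least $\max_G\mu_G$, the decision-maker never gains by exceeding $\bar\alpha_G$. In that case, no restriction on the caps is needed.

### 5.2 The price of demographic parity

Let $Q^{\rm opt}$ be the best quality at capacity $\alpha\in(0,1)$ without a fairness constraint. Let $Q^{\rm fair}=\sum_Gp_GV_G(\alpha)$ be the best quality under demographic parity.

**Corollary 1 (Price of parity).** *Suppose that all groups have modal talent $0$ and that $\alpha\le\min_G\bar\alpha_G$. Both optima are attained by lotteries between cutoff procedures, and*
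$$\frac{Q^{\rm opt}}{Q^{\rm fair}}\le\frac1{\max(\alpha,\min_Gp_G)}.$$
*For two groups with costs $C_Gm^2/2$, $C_L\le C_H$, and $\omega=\sqrt{C_L/C_H}$,*
$$\lim_{S\to\infty}\frac{Q^{\rm opt}}{Q^{\rm fair}}=\frac{\min(\alpha,p_L)+\omega(\alpha-p_L)_+}{\alpha(p_L+\omega p_H)}.$$
*Taking $p_L\le p_H$ and $\omega\to0$ shows that the bound is tight.*

*Proof.* Each $V_G$ is concave, vanishes at $0$ and has a positive maximum at $\bar\alpha_G$. Moving seats from a group above its $\bar\alpha_G$ to a group below it cannot reduce quality. So we may assume $\alpha_G\le\bar\alpha_G$, and Theorem 2 applies.

If $\alpha_G\le\alpha$, then $V_G(\alpha)\ge V_G(\alpha_G)$. Otherwise $V_G(\alpha)\ge(\alpha/\alpha_G)V_G(\alpha_G)$, and $\alpha/\alpha_G\ge\max(\alpha,p_G)$. This proves the bound. The limit follows from part 2 of Theorem 2, the inequality $V_G(\alpha_G)\le\alpha_G\bar m_G+O(1)$, and $\bar m_G=\sqrt{2S/C_G}$. ∎

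### 5.3 Plain quotas for large rewards

The *plain quota* charges no fee and selects the fraction $\alpha$ of a group with the highest scores. An equilibrium consists of a cutoff and best responses to it with pass rate $\alpha$. Applied to each group, this is the demographic parity mechanism of [8].

**Theorem 3 (Near-optimality of plain quotas).** *Assume (A1) and (A2), with $\eta\xi+\varepsilon\sim\mathcal N(0,\sigma^2)$. Let the cost be $Cm^2/2$. Suppose that $S\ge100\,C\sigma^2$ and $0<\alpha\le0.9\Pr(A\ge\mu)$. Then the quality $Q$ in any equilibrium of the plain quota satisfies*
$$Q\ge V(\alpha)-\big(2\sigma+\mathrm E(A-\mu)_+\big)\exp\Big(-\frac{S}{2C\sigma^2}\Big).$$
*For any fixed $\alpha\in(0,1)$, the same bound holds for all sufficiently large $S$.*

The explicit range is $\alpha\le0.9$ in the model of [8] and $\alpha\le0.45$ for Gaussian talent.

*Proof sketch.* Every candidate either competes seriously or passes with exponentially small probability. Among the competitors, log-concavity makes the marginal quality per seat increase with the cutoff. The equilibrium cutoff therefore maximizes their surplus for a suitable $\lambda\ge\mu$, and Theorem 1 applies. The full proof is in Appendix A.6. ∎

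## 6 Complementary results

We now show that the condition on the cost and the condition $\lambda\ge\mu$ are both needed.

**Theorem 4 (When cutoffs fail).**

1. *Let the talent be logistic, $\varepsilon$ centered Gaussian, and $c(m)=Cm^d$ with $d>2$. For every reward and every $\lambda$, some procedure with a single randomized rule has a strictly larger surplus than every cutoff procedure.*
2. *There is an instance satisfying (A1)–(A3), with quadratic cost and $\lambda<\mu$, in which a menu of one cutoff and one constant rule has a strictly larger surplus than every cutoff procedure.*

The reason for the first part is as follows. An additional step of height $\beta$ at a high score costs $O(\beta)$, and it draws an effort of order $\beta^{1/(d-1)}$ from the candidates near that score. For $d>2$, the gain dominates. Among power costs, the quadratic cost of [8] is thus exactly the boundary case.

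## 7 Concluding discussion

Group-dependent cutoffs remain optimal in competitive selection when talent is private, effort is hidden and scores are noisy. An application fee completes the optimal procedure, and at high stakes in the Gaussian model it can be omitted at negligible loss. The result has the following limits.

*Mild selection.* For heterogeneous talent and rates above $\bar\alpha$, we do not identify the exact optimum. Theorem 4 shows that it can require a menu.

*Other private information.* Costs and rewards are common within a group. Private costs may make randomization useful, as private budgets do in [2]. A fee could also deter candidates according to their wealth, which is a reason to prefer the plain quota of Theorem 3.

*Richer instruments.* We do not cover non-monotone rules, rules that condition directly on effort, fees that depend on the chosen rule, or lotteries resolved between the choice of a rule and the choice of effort.

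## A Missing proofs

We use the following standard facts. Log-concave densities are bounded, have exponential tails and log-concave distribution functions, and are closed under convolution. If $\ell\ge0$ is log-concave, $t_1\le t_2$ and $s_1\le s_2$, then
$$\ell(t_1+s_1)\,\ell(t_2+s_2)\le\ell(t_2+s_1)\,\ell(t_1+s_2).\tag{3}$$
We take the upper semicontinuous version of $f$.

### A.1 Proof of Lemma 1

The function $X$ is the convolution of a nondecreasing $[0,1]$-valued function with the $\mathcal N(0,\eta^2)$ density. This gives smoothness and $X'(y)=\mathrm E[\xi\,x(y+\eta\xi+\varepsilon)]/\eta$. The bound on $X'$ and (i) follow.

For (ii), the noise $\zeta=\eta\xi+\varepsilon$ has a smooth, positive, log-concave density $n$. Positivity gives $0<X<1$. The function $L=-n'/n$ is nondecreasing, and $X'(y)=\mathrm E[x(y+\zeta)L(\zeta)]$. Put $z=\Gamma^{-1}(X(y))$. Pointwise,
$$\big(x(y+\zeta)-\mathbf 1\{\zeta\ge-z\}\big)\big(L(\zeta)-L(-z)\big)\le0.$$
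The first factor has mean zero, so taking expectations gives $X'(y)\le\Gamma'(z)$.

For (iii), $\Gamma$ is the distribution function of $-\zeta$. It is therefore log-concave, and $h'\le0$. Since $\Gamma$ is a Gaussian convolution of a nonnegative function, $e^{z^2/(2\eta^2)}\Gamma(z)$ is the Laplace transform of a positive measure. It is thus log-convex, and $h'\ge-1/\eta^2$. ∎

### A.2 Proof of Lemma 2

*Part 1.* The rent is a maximum of nondecreasing $(1/\eta)$-Lipschitz functions of $a$. The first-order condition holds at an interior optimum. It also holds at $m=0$, where $0\le X'(a)\le c'(0)=0$. The function $s\mapsto X(s+m)-c(m)$ touches $U$ from below at $a$, which gives $U'(a)=c'(m)$.

*Part 2.* Put $z_i=r_i+m_i$ and suppose that $z_1>z_2$. Each candidate can then reach the position chosen by the other. Adding the two optimality conditions gives
$$c(z_1-r_1)+c(z_2-r_2)\le c(z_2-r_1)+c(z_1-r_2),$$
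which contradicts strict convexity. So $z$ and $P$ are nondecreasing, and the best response is unique outside a countable set. By Lemma 1(iii), $g=z+\eta^2h(z)$ is nondecreasing too.

*Part 3.* We have $\Gamma(r)\le v(r)\le\Gamma(r+\bar m)$. Almost everywhere, $v'(r)=\Gamma'(z(r))$ with $z(r)\in[r,r+\bar m]$. This derivative is bounded away from zero on compact sets. ∎

### A.3 Proof of Lemma 3

Translating talents and scores, we may take $\lambda=0$. Write $u=U(a)$, and write $M,z,P,k$ for the values at $r$. Then
$$P=u+c(M),\qquad c'(M)=Ph(z)>0,\qquad X_0:=X(a+m)=u+c(m)\ge\Gamma(r+m).$$
Since $u\in(0,1)$, the function $X$ is not identically $0$ or $1$.

**The cutoff induces more effort.** Suppose that $m>M$. As $M$ is the largest maximizer, $X(a+m)>\Gamma(r+m)$. By Lemma 1(ii), the derivative of $\Gamma^{-1}\circ X$ is at most $1$. It follows that
$$X(a+M)>\Gamma(r+M)=u+c(M).$$
The effort $M$ would then give a payoff above $u$, a contradiction.

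Hence $m\le M$, $\tau\le1$ and $X_0\le P$. Because $c'(m)/m$ is nonincreasing, we also have $m\le\tau M$. The surplus is
$$R=(a+m)X_0+\tau\eta^2Ph(z).$$
The right side of (2) is nonnegative, so it suffices to bound $R$.

**Case $a\ge0$.** We have $(a+m)X_0\le(a+\tau M)P$. So $R\le P(a+\tau k)$, which is (2).

**Case $a<0\le a+M$.** We have $a+m\le\tau(a+M)$, and the right side is nonnegative. So $(a+m)X_0\le\tau(a+M)P$ and $R\le\tau P(a+k)$.

**Case $a+M<0$.** Put $D=-(a+M)$ and $\Delta=M-m$. By Lemma 1(ii) and (iii),
$$\frac{c'(m)}{X_0}\le h(\Gamma^{-1}(X_0))\le h(r+m)\le h(z)+\frac{\Delta}{\eta^2}.$$
Therefore
$$R=\eta^2c'(m)-(D+\Delta)X_0\le c'(m)\Big[\eta^2-\frac{D+\Delta}{h(z)+\Delta/\eta^2}\Big].$$
The fraction is at least $\min(D/h(z),\eta^2)$. Thus $R\le c'(m)(\eta^2-D/h(z))_+=\tau P(a+k)_+$. ∎

### A.4 Proof of Theorem 1

Take $\lambda=0$. Whatever the fee, the surplus is at most $\mathrm E\,R(A)_+$.

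If $U$ takes the value $0$, nobody is selected, and $t=+\infty$ does as well. If $U$ takes the value $1$, the menu contains a rule with $X\equiv1$. Then $R(a)=a$ for all $a$, and $t=-\infty$ does as well. So assume $0<U<1$, and put $r(a)=v^{-1}(U(a))$.

If the talent is a constant $a$, then (2) and $k\ge0$ give $R(a)_+\le J_0(a-r(a))$ for every best response. This settles that case without any condition on $\mu$. From now on, $A$ has a density $f$, which is nonincreasing on $[0,\infty)$ because $\mu\le0$. Define
$$F(t,\rho)=f(t+\rho)\,(t+g(\rho))_+,\qquad\text{so that}\qquad J_0(t)=\int_{\mathbb R}P(\rho)F(t,\rho)\,d\rho .$$

**Step 1: change of variables.** By Lemma 2, the function $r$ is nondecreasing and locally Lipschitz, and $v$ is a primitive of $c'(M(\cdot))$. The chain rule for monotone absolutely continuous functions gives $U'=c'(M(r))\,r'$ almost everywhere. By Lemmas 2 and 3, $r'=\tau\in[0,1]$ almost everywhere. In particular, $r$ is $1$-Lipschitz.

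Let $r_0=r(0)$, and let $r_-,r_+$ be the limits of $r$ at $-\infty,+\infty$. For $\rho\in(r_-,r_+)$, put
$$a(\rho)=\min\{a:r(a)=\rho\},\qquad\theta(\rho)=a(\rho)-\rho .$$
Since $r$ is $1$-Lipschitz, $\theta$ is nondecreasing. Also $\theta(\rho)\le-r_0$ for $\rho<r_0$, and $a(\rho)\ge\rho-r_0$ for $\rho>r_0$.

For $a<0$, inequality (2) reads $R_+\le P(r)(a+k(r))_+\,r'$. Substituting $\rho=r(a)$ gives
$$\int_{-\infty}^0fR_+\,da\le\int_{r_-}^{r_0}P(\rho)F(\theta(\rho),\rho)\,d\rho .\tag{4}$$

**Step 2: talents above the value of a seat.** For $a\ge0$, inequality (2) reads $R_+\le aP(r)+P(r)k(r)r'$. As $r(a)\le r_0+a$,
$$\int_0^\infty f(a)\,aP(r(a))\,da\le\int_{r_0}^\infty f(\rho-r_0)(\rho-r_0)P(\rho)\,d\rho .$$
As $f$ is nonincreasing on $[0,\infty)$,
$$\int_0^\infty f\,P(r)k(r)r'\,da=\int_{r_0}^{r_+}f(a(\rho))P(\rho)k(\rho)\,d\rho\le\int_{r_0}^\infty f(\rho-r_0)P(\rho)k(\rho)\,d\rho .$$
The two bounds add up to $\int_{r_0}^\infty P(\rho)F(-r_0,\rho)\,d\rho$.

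Let $\vartheta=\theta$ on $(r_-,r_0)$ and $\vartheta=-r_0$ on $[r_0,\infty)$. This function is nondecreasing. Together with (4), we obtain
$$\mathrm E\,R(A)_+\le\int_{r_-}^\infty P(\rho)F(\vartheta(\rho),\rho)\,d\rho .\tag{5}$$

**Step 3: one cutoff for all talents.** For each $\rho$ with $F(\vartheta(\rho),\rho)>0$, let
$$I_\rho=\{t\in\mathbb R:F(t,\rho)\ge F(\vartheta(\rho),\rho)\}.$$
The function $F(\cdot,\rho)$ is log-concave, upper semicontinuous and vanishes at infinity. So $I_\rho$ is a compact interval that contains $\vartheta(\rho)$.

Take two such points $\rho_1<\rho_2$ and put $t_i=\vartheta(\rho_i)$. Then $t_1\le t_2$ and $g(\rho_1)\le g(\rho_2)$. Applying (3) to $f$ and to $s\mapsto s_+$, and multiplying, we get
$$0<F(t_1,\rho_1)F(t_2,\rho_2)\le F(t_2,\rho_1)F(t_1,\rho_2).$$
Hence $t_2\in I_{\rho_1}$ or $t_1\in I_{\rho_2}$. In either case the two intervals intersect.

Pairwise intersecting compact intervals have a common point $t$. (If the family is empty, take any $t$.) For this $t$, we have $F(\vartheta(\rho),\rho)\le F(t,\rho)$ for every $\rho>r_-$. By (5), $\mathrm E\,R(A)_+\le J_0(t)$. ∎

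### A.5 Proof of Theorem 2

*Part 1.* Let $\mathcal K$ be the set of pairs $(N,Q)$ obtained from a cutoff $t\in[-\infty,\infty]$, with pure best responses, when the talents above some $b\in[-\infty,\infty]$ apply. Each pair is produced by a cutoff procedure.

The set $\mathcal K$ is compact. If $A$ has a density, $(N,Q)$ is continuous in $(t,b)$, by Lemma 2 and dominated convergence with the bound $|a|+\bar m+\eta$. If $A$ is constant, compactness follows from the closed graph of the best response.

Let $\hat V\le V$ be the upper boundary of the convex hull of $\mathcal K$. It is concave on $[0,1]$. Each point of its graph lies on the boundary of the hull, so it is a mixture of at most two points of $\mathcal K$.

Let $\bar\alpha$ be the largest maximizer of $\hat V(\alpha)-\mu\alpha$. For finite $t$, the talents near $\mu$ satisfy $a+k(a-t)>\mu$. So the maximum is positive, and $\bar\alpha>0$.

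For $0<\alpha\le\bar\alpha$, the function $\hat V$ has a supergradient $\lambda\ge\mu$ at $\alpha$. By Theorem 1,
$$V(\alpha)-\lambda\alpha\le\max_{\mathcal K}(Q-\lambda N)=\hat V(\alpha)-\lambda\alpha .$$
So $V(\alpha)=\hat V(\alpha)$. Theorem 1 with $\lambda=\mu$ also shows that $\bar\alpha$ maximizes $V(\alpha)-\mu\alpha$.

For constant talent, any supergradient will do, which covers all $\alpha\in(0,1)$. At $\alpha=0$ and $\alpha=1$, nobody makes an effort and the claim is immediate.

*Part 2.* As $S\to\infty$, $\bar m\to\infty$. On $[0,\bar m]$, the normalized cost satisfies $c(m)\le m/\bar m$. By (A3), $1=c(\bar m)\ge\bar mc'(\bar m)/2$, so $c'\le2/\bar m$ on this interval.

Fix $\delta\in(0,1/2)$ and use the cutoff $t=(1-2\delta)\bar m$ without a fee. For a fixed talent $a$ and large $S$, the effort $(1-\delta)\bar m$ gives a payoff of at least $\delta/2$. The best response thus has $\Gamma(z)\ge\delta/2$, while $\Gamma'(z)\le2/\bar m\to0$. This forces $z\to+\infty$.

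Consequently $N\to1$ and $\liminf Q/\bar m\ge1-2\delta$. Mixing with rejection gives $\liminf V(\alpha)/\bar m\ge(1-2\delta)\alpha$ for $\alpha<1$. Conversely, $V(\alpha)\le\alpha\bar m+\mathrm E|A|+\eta$ for all $\alpha$. Both limits follow. ∎

### A.6 Proof of Theorem 3

Rescale so that $\sigma=1$, and put $\kappa=S/(C\sigma^2)\ge100$. Then $\Gamma=\Phi$, $\eta\le1$ and $c(m)=m^2/(2\kappa)$.

**Step 1: competitors and dropouts.** Consider a best response $m$ to a cutoff, and let $z=r+m$. We have $m=\kappa\phi(z)\le\sqrt{2\kappa}$. So $\phi(z)\le\sqrt{2/\kappa}$, which gives $|z|>1.4$.

If $z>0$, we call the candidate a *competitor*. A competitor passes with probability above $0.9$, and this probability tends to $1$ uniformly as $\kappa\to\infty$.

If $z<0$, we call the candidate a *dropout*, following [8]. The second-order condition gives $m|z|\le1$, so $m<1$. The rent is below $\Phi(-1.4)<0.081$. Comparing with a move to $z=1$, where $\Phi(1)>0.841$, gives $(1-r)^2>1.52\,\kappa$. Hence
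$$|z|=-r-m>1.23\sqrt\kappa-2\ge\sqrt\kappa .$$

By Lemma 2, there is an $r_*$ such that candidates compete for $r>r_*$ and drop out for $r<r_*$. Both responses are optimal at $r_*$.

On $[r_*,\infty)$, $z(r)$ is the unique positive root of $z-\kappa\phi(z)=r$. So $z$ is smooth and increasing there, and $k$ is decreasing. We have $M(r_*)\ge-r_*\ge\sqrt\kappa$. This gives $\phi(z(r_*))\ge\kappa^{-1/2}$, so $z(r_*)\le\sqrt\kappa$ and $g(r_*)\le\sqrt\kappa+1$.

**Step 2: dropouts are negligible.** Put $e=\phi(\sqrt\kappa)$, and recall that $\Phi(z)\le\phi(z)/|z|$ for $z<0$. Under a cutoff $t$, a dropout satisfies
$$R(a)\le\big(0.1(a-\mu)_++1.1\big)e\quad\text{if }\lambda\ge\mu,$$
$$R(a)\ge-(g(r_*)+|z|)\Phi(z)\ge-2.1\,e\quad\text{if }\lambda\le t+g(r_*).$$

Let $t_0$ be the equilibrium cutoff. Let $K_\lambda(t)$ be the integral of $R$ over the competitors under cutoff $t$, and $K^+_\lambda(t)$ the integral of $R_+$. We will find $\lambda$ such that
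$$\mu\le\lambda\le t_0+g(r_*)\qquad\text{and}\qquad K_\lambda^+(t)\le K_\lambda(t_0)\ \text{ for all }t.\tag{6}$$
Given (6), Theorem 1 and the two bounds above yield
$$V(\alpha)-\lambda\alpha\le\sup_tJ_\lambda(t)\le Q-\lambda\alpha+\big(0.1\,\mathrm E(A-\mu)_++3.2\big)e,$$
which implies the theorem.

Put $b=t_0+r_*$. Suppose first that $\Pr(A>b)=0$, so $b\ge\mu$. Take $\lambda=t_0+g(r_*)=b+k(r_*)$. Under any cutoff, every competitor has $a+k(r)\le\lambda$. So $K^+_\lambda\equiv0=K_\lambda(t_0)$, and (6) holds.

This case includes constant talent. Indeed, if $b<\mu$, everybody competes and the pass rate exceeds $\alpha$. From now on, $A$ has a density and $\Pr(A>b)>0$.

**Step 3: the marginal quality is monotone.** A competitor contributes
$$R_\lambda(t,r)=(t+z-\lambda)\Phi(z)+\eta^2\phi(z),\qquad z=z(r).$$
Using $(1+\kappa z\phi(z))z'=1$, we find
$$\partial_rR_\lambda-P=(t-\lambda+\psi(r))P'(r),\qquad\psi(r)=(1-\eta^2)z-\kappa z\Phi(z).\tag{7}$$
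For $r>r_*$, the function $\psi$ is negative and decreasing. Set $\psi(r_*)=g(r_*)>0$, and let $\nu$ be the measure $P(r_*)\delta_{r_*}+P'(r)\,dr$ on $[r_*,\infty)$.

For a fixed talent, the contribution changes with $t$ at the rate $P-\partial_rR_\lambda$. It jumps from $P(r_*)(t-\lambda+g(r_*))$ to zero when the candidate stops competing. Integrating over talents shows that $K_\lambda$ is locally absolutely continuous, with
$$K_\lambda'(t)=-\int f(t+r)\,(t-\lambda+\psi(r))\,\nu(dr).$$

Let $B(t)=\int f(t+r)\,\nu(dr)$. Where $B(t)=0$, the derivative vanishes. Where $B(t)>0$, which includes $t_0$, we have
$$K_\lambda'(t)=B(t)(\lambda-\Lambda(t)),\qquad\Lambda(t)=t+\frac1{B(t)}\int f(t+r)\psi(r)\,\nu(dr).$$
By (3), the probability measure $f(t+r)\nu(dr)/B(t)$ decreases with $t$ in the likelihood ratio order. Since $\psi$ is decreasing, $\Lambda$ is increasing.

Choose $\lambda=\Lambda(t_0)$. Then $t_0$ maximizes $K_\lambda$, and $\lambda\le t_0+g(r_*)$.

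Put $t_1=\lambda-g(r_*)$. For $t\ge t_1$, all competitors have $R\ge0$, so $K^+_\lambda(t)=K_\lambda(t)$. For $t<t_1$, a competitor with $R>0$ has $a+k(r_*)>\lambda$, and so still competes at $t_1$. By (7), their contribution increases as the cutoff moves from $t$ to $t_1$. Thus $K_\lambda^+(t)\le K_\lambda(t_1)$. This proves the second part of (6).

**Step 4: $\lambda\ge\mu$.** We need to show that
$$Z:=\int f(t_0+r)\,(t_0-\mu+\psi(r))\,\nu(dr)\ge0 .$$
By (7), the signed measure $(t_0-\mu+\psi)\nu$ gives the interval $[r_*,r]$ the mass
$$R_\mu(t_0,r)-\int_{r_*}^rP(\rho)\,d\rho.\tag{8}$$

If $b\ge\mu$, then $R_\mu(t_0,r)\ge(r-r_*)P(r)$, so (8) is nonnegative. As $f(t_0+\cdot)$ is nonincreasing on $[r_*,\infty)$, we get $Z\ge0$. The hypothesis $\alpha\le0.9\Pr(A\ge\mu)$ implies $b\ge\mu$, because $\alpha>0.9\Pr(A>b)$.

It remains to treat a fixed $\alpha<1$, with $\kappa\to\infty$ and $b<\mu$. We have $\Pr(A>b)\le\alpha/P(r_*)\to\alpha$. So $b$ is eventually at least a fixed quantile $b_0$ in the interior of the support, and $f(b)\ge f(b_0)>0$. Also
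$$R_\mu(t_0,r_*)\ge0.9\,(b_0-\mu+\sqrt\kappa)\to\infty .$$
The function $R_\mu(t_0,r)=P(r)(t_0-\mu+g(r))$ is then increasing in $r$. So (8) gives $Z\ge f(b)R_\mu(t_0,r_*)-1$, which is positive for large $\kappa$. ∎

### A.7 Proof of Theorem 4

*Part 1.* Take $\lambda=0$, and let $\sigma^2$ be the variance of $\eta\xi+\varepsilon$. Lemmas 1 and 2 and formula (1) do not use the condition on $c'(m)/m$. The function $J_0$ is continuous on $[-\infty,\infty]$, and $J_0(-\infty)>0$. So it has a maximizer $t<+\infty$.

Suppose first that $t$ is finite. For small $\beta>0$, put $\delta=\bar m\beta$ and $T=t+2\sigma\sqrt{\ln(1/\beta)}$. Consider the rule
$$x(s)=(1-\beta)\mathbf 1\{s\ge t-\delta\}+\beta\,\mathbf 1\{s\ge T\}.$$
Its rent is strictly increasing in talent, so a fee can keep the set of applicants unchanged. For a talent $a$, let $y$ and $\tilde y$ denote talent plus effort under the old and the new rule.

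**The loss is $O(\beta)$.** We claim that $\tilde y\ge y-\delta$. For $w\in[\delta,\bar m]$, we have $c'(w-\delta)<(1-\beta)c'(w)$. If $\tilde y<y-\delta$, the optimality of $y$ therefore gives
$$(1-\beta)\big[\Gamma(y-t)-\Gamma(\tilde y+\delta-t)\big]\ge(1-\beta)\int_{\tilde y+\delta-a}^{y-a}c'>c(y-\delta-a)-c(\tilde y-a).$$
Then $y-\delta$ is strictly better than $\tilde y$ under the new rule, a contradiction.

The expected quality conditional on passing, $q(y,t)=y+\eta^2h(y-t)$, is nondecreasing in both arguments. Hence
$$q(\tilde y,T)\ge q(\tilde y,t-\delta)\ge q(y,t)-\delta .$$
Applicants have $q(y,t)\ge0$, and $\Gamma(\tilde y-t+\delta)\ge\Gamma(y-t)$. So each applicant's new surplus is at least $(1-\beta)R(a)-\delta$, where $R$ is the old surplus. The total loss is $O(\beta)$.

**The gain is larger.** Take $a\in[T,T+1]$. For small $\beta$, these talents apply. Their old marginal cost is $O(\beta^2)$, so their old surplus is at most $a+O(\beta^{2/(d-1)})$.

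Their new effort satisfies $c'(m)\ge\beta\,\Gamma'(1+\bar m)$, and their new surplus is at least $(1-2\beta)(a+m)$. Since $d>2$ and $T=O(\sqrt{\ln(1/\beta)})$, each gains at least a constant times $\beta^{1/(d-1)}$.

Under a logistic distribution, these talents have mass $\beta^{o(1)}$. The total gain is at least $\beta^{1/(d-1)+o(1)}$, which exceeds the loss for small $\beta$.

If $t=-\infty$, use $x(s)=1-\beta+\beta\mathbf 1\{s\ge1\}$ and let the talents $a>0$ apply. Each contributes at least $(1-\beta)(a+m)$. The talents in $[1,2]$ make an effort of order $\beta^{1/(d-1)}$, so the same conclusion holds.

*Part 2.* Let $S=1$, $c(m)=m^2$, $\varepsilon=0$, $\lambda=0$, and $f(a)=2(a-1)$ on $[1,2]$. Every talent contributes a nonnegative surplus, so fees do not help. We let $\eta\to0$.

Suppose that the cutoffs converge to $t$. A talent $a<t-1$ passes with probability tending to $0$, since $\bar m=1$.

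A talent $a>t-1$ can secure a payoff of $1-(t-a)_+^2-o(1)$. Passing with non-vanishing probability costs at least $(t-a)_+^2-o(1)$. So this talent passes with probability tending to $1$, and its effort tends to $(t-a)_+$.

The surplus therefore tends to $\mathrm E[\max(A,t)\mathbf 1\{A>t-1\}]$. This limit is at most $2$ for $t\le2$, is zero for $t\ge3$, and equals $(2+w)(1-w^2)$ for $t=2+w$ with $w\in[0,1]$. Its unique maximum is at $w_0=(\sqrt7-2)/3>0$.

Hence, under an optimal cutoff, the boundary $b$ between dropouts and competitors tends to $1+w_0$. The mass of dropouts tends to $w_0^2>0$.

Add to the menu the constant rule $x\equiv u$, where $u=U(b)>0$ is the rent of talent $b$ under that cutoff. The talents above $b$ do not change their choice. The talents below $b$ switch to the constant rule, and together they contribute at least $u\Pr(A<b)$.

Before the change, Step 1 of Appendix A.6 gives $z\le-1/\sqrt2$ for these talents, in the original units. So $\Gamma(z)\le\sqrt2\,\eta^2\Gamma'(z)$, and $R(a)=O(\eta^2)\,\Gamma'(z)=O(\eta^2)\,U'(a)$ almost everywhere. Their total contribution was therefore $O(\eta^2)\,u$. For small $\eta$, the menu is strictly better. ∎
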